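\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ed}{\tilde\epsilon_d}
\newcommand{\es}{\tilde\epsilon_s}

\begin{document}
\title{Entropy of the Random Language Model with an arbitrary bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Random Language Model is an ensemble of stochastic context-free grammars whose output passes from noise to structured text as the rule weights become heterogeneous. Simulations have suggested that this transition survives a bias on words, but existing theory is approximate and treats symmetric ensembles. Here a formula for the sentence entropy is proved for an arbitrary bias on all rules, with an error bound that depends on neither the bias nor the alphabet sizes. In the scaling limit it follows that (i) a fixed bias on words allows at most one onset of structure, which it can delay but never advance, and Zipf's law leaves this onset exactly in place; (ii) the learning curves produced by such biases can be classified completely, and include staircases; (iii) the bias simulated previously instead causes a first-order collapse onto one word, at an explicit temperature; and (iv) Zipf's law on hidden categories destroys the high-temperature phase. The results are discussed in relation to continuous and stepwise accounts of language acquisition.
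\end{abstract}

\maketitle

The symbols of a real language are not interchangeable. A few words are heard constantly and most are rare, some grammatical categories are much larger than others, and many combinations of categories are forbidden. A statistical theory that starts from complete symmetry among symbols must therefore say which of its predictions remain once that symmetry is removed.

The Random Language Model (RLM) \cite{DeGiuli19} is such a theory. It assigns lognormal weights to the rules of a context-free grammar \cite{Chomsky57}, and the entropy of its sentences drops as the weights broaden. After a replica analysis \cite{DeGiuli19a}, it was argued that no singularity is possible at a finite number $N$ of hidden symbols \cite{Nakaishi22}. Recent work \cite{Giorlandino26,DeGiuli26} takes $N\to\infty$ with the variance of the log-weights proportional to $\log N$. It relates the model to the Random Energy Model (REM) \cite{Derrida81} and describes a frozen phase within a semi-annealed approximation. The ensembles in these studies are symmetric among symbols.

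Explicit symmetry breaking was introduced by Lalegani and De Giuli \cite{Lalegani24}. Their simulations showed that the entropy drop can be reached by varying the surface rules alone, and that it persists, at a higher temperature, under a particular bias on words. They described the shift by an effective temperature. Since they never saw more than one transition, they argued for a continuous picture of language learning. Three questions remain:

(i) what is the entropy of the biased model?

(ii) which biases preserve the transition, and where do they move it?

(iii) can a bias produce several transitions?

We answer these at leading order in $\log N$. We first prove a formula for the probability of a typical sentence under any bias, in terms of an explicit deterministic grammar. We then evaluate it for every bias on words, including those of Ref.~\cite{Lalegani24}, and for biases on hidden categories. Finally we discuss finite-size effects and the consequences for learning.

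Several ingredients have precedents. The rules for rewriting one symbol form a REM in a field, whose free energy is known for fields acting on spins \cite{Oliveira06,Arguin14}. Optimization over subsets governs the nonhierarchical generalized REM \cite{Bolthausen06} and the recovery of planted subgraphs \cite{Mossel23,Lee25}, and our comparison of a true derivation with its competitors adapts the planting argument used in the latter works. What is added here is a treatment of normalized grammars with repeated rules that holds uniformly over all biases, and the phase structure that follows from it.

\section{Brief review of the Random Language Model}

There are $N$ hidden symbols and $T$ words. Each hidden symbol $a$ has two \emph{rows} of rules: a deep row of $N^2$ rules $a\to bc$, and a surface row of $T$ rules $a\to B$. Within its row, rule $r$ has probability
\begin{equation}\label{model}
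\theta_r=\frac{e^{h_r+\sigma g_r}}{Z},\qquad Z=\sum_{r'\in\text{row}}e^{h_{r'}+\sigma g_{r'}} .
\end{equation}
The $g_r$ are independent standard Gaussians. In deep rows $\sigma=\sigma_d=(2\ed)^{-1/2}$, and in surface rows $\sigma=\sigma_s=(2\es)^{-1/2}$, where $\ed$ and $\es$ are the deep and surface temperatures. This is the probabilistic version of the RLM, called model P in Ref.~\cite{DeGiuli26}. We assume $\sigma_d,\sigma_s\ge1$ and write $\sigma_*$ for the larger one.

The \emph{bias} $h_r$ is deterministic and otherwise arbitrary. It can vanish, or it can encode a whole grammar. Rules with $h_r=-\infty$ are deleted, and each row must retain at least one rule.

The tree is drawn independently of $g$: each node is a leaf with probability $p>1/2$, and otherwise has two children. The root carries a fixed start symbol. A tree with $\ell$ leaves has $n=2\ell-1$ nodes, and a derivation $D$ on it assigns a rule $r_v$ to each node $v$, with probability $P_g(D)=\prod_v\theta_{r_v}$. The sentence is $W$, its probability is $P_g(W)$, and $Q=\EE P_g$ is the law averaged over grammars. The symbols $\PP$ and $\EE$ refer to the joint law of $g$ and $D$.

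We study the sentence entropy and the information that a sentence carries about its grammar,
\begin{equation}
H(W|g)=-\EE\log P_g(W),\qquad I(W;g)=\EE\log\frac{P_g(W)}{Q(W)}=H(W)-H(W|g).
\end{equation}
The second measures structure beyond what the bias already provides. Sentences are independent given $g$, so the entropy per word of an infinite text is $H(W|g)/\EE\ell$.

In the \emph{scaling limit}, $L=\log N\to\infty$ with $\log T/L\to\tau\in(0,\infty)$ and $\sigma_*^2=O(L)$. As in Ref.~\cite{DeGiuli26} we write $x=\ed\log N$ and $y=\es\log T$. The rescaled quantities per word, in long sentences, are
\begin{equation}\label{rates}
\HH=\lim_{p\downarrow1/2}\lim_{N\to\infty}\frac{H(W|g)}{L\,\EE\ell},\qquad
\II=\lim_{p\downarrow1/2}\lim_{N\to\infty}\frac{I(W;g)}{L\,\EE\ell},
\end{equation}
where $\EE\ell=p/(2p-1)$. Revealing the tree changes either numerator by at most the entropy of the tree, which is finite and independent of $N$. On a given tree both numerators are at most $\ell\log T$, so dominated convergence allows us to take $N\to\infty$ tree by tree. From now on the tree is fixed, except when we average over it to obtain \eqref{rates}.

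\section{RLM with an arbitrary bias}

\subsection{Every bias defines an effective grammar}

For a row with parameter $\sigma$, define
\begin{equation}
J(\Delta)=\begin{cases}\Delta^2/(2\sigma^2), & 0\le\Delta\le\sigma^2,\\ \Delta-\sigma^2/2, & \Delta\ge\sigma^2 .\end{cases}
\end{equation}
Let $F\ge\max_r h_r$ be the solution of
\begin{equation}\label{norm}
\sum_{r\in\text{row}}e^{-J(F-h_r)}=1 .
\end{equation}
It exists and is unique, because the left side decreases strictly from a value at least 1 to zero. Set
\begin{equation}
\Delta_r=F-h_r,\qquad t_r=\min(\Delta_r/\sigma,\sigma),\qquad c_r=t_r^2/2,\qquad u_r=\Delta_r-\sigma t_r\ge0 .
\end{equation}
Then $J(\Delta_r)=u_r+c_r$, so the numbers
\begin{equation}
\bar\theta_r=e^{-u_r-c_r}
\end{equation}
form a normalized grammar. We call it the \emph{effective grammar} and write $\bar P$ for its law. Note that $c_r=\min(\sigma^2/2,-\log\bar\theta_r)$.

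The interpretation, justified below, is that rule $r$ is usable only if $g_r$ reaches the threshold $t_r$. This happens with probability about $e^{-c_r}$, and the rule is then used with probability about $e^{-u_r}$. A derivation that repeats a rule pays $c_r$ only once, so we give derivations the weight
\begin{equation}
\nu(D)=e^{-c(D)}\prod_v e^{-u_{r_v}},
\end{equation}
where $c(\cdot)$ always denotes the sum of $c_r$ over the \emph{distinct} rules in its argument. If no rule is repeated, then $\nu(D)=\bar P(D)$.

For a set $S$ of nodes, let $D_S$ be the rules that $D$ places on $S$. Let $\nu(W,D_S)$ be the total weight of the derivations that have sentence $W$ and agree with $D$ on $S$. Define
\begin{equation}\label{Phi}
\Phi(D)=\min_S\big[-\log\nu(W,D_S)-c(D_S)\big].
\end{equation}
This function involves no disorder.

\begin{theorem}\label{main}
Take any $N$, $T$, bias, and tree with $n$ nodes. Let $z\ge0$ and $\kappa=8+2z$. With probability at least $1-11n^2e^{-z^2/2}$,
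\begin{equation}\label{bound}
\big|\log P_g(W)+\Phi(D)\big|\le4n\sigma_*\kappa+2n\log(n+1)+z^2/2 .
\end{equation}
Hence, with an absolute constant $C$,
\begin{equation}\label{mean}
\big|H(W|g)-\EE\,\Phi(D)\big|\le Cn\big[\sigma_*\sqrt{\log(n+1)}+\log(n+1)\big].
\end{equation}
The derivations that occur are controlled by $\nu$: for every set $\mathcal A$ of derivations,
\begin{equation}\label{law}
\PP(D\in\mathcal A)\le4n^2e^{-z^2/2}+e^{2n\sigma_*\kappa}\,\nu(\mathcal A).
\end{equation}
Equations \eqref{bound} and \eqref{law} also hold with $\bar P$ in place of $\nu$, if the error probabilities are increased by twice the probability that $D$ repeats a rule.
\end{theorem}

In the scaling limit the error in \eqref{mean} is $O(\sqrt L)$, while the entropy is of order $L$. The proof uses only that $W$ is a function of $D$, so the theorem also covers blocks of words and sequences of hidden symbols.

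As a check, take $W=D$. The minimum in \eqref{Phi} is then attained when $S$ contains all nodes, and $\Phi=\sum_vu_{r_v}$. Without bias,
\[
u_r=\Big(2\log N-\frac1{4\ed}\Big)_+\quad\text{(deep)},\qquad u_r=\Big(\log T-\frac1{4\es}\Big)_+\quad\text{(surface)}.
\]
These are the replica-symmetric entropies of Ref.~\cite{Lalegani24}, cut off at the freezing points $x=1/8$ and $y=1/4$ of Refs.~\cite{Giorlandino26,DeGiuli26}.

\subsection{Rules are used at their thresholds}

Consider one row, and let $\xi=\log Z-F$. By definition,
\begin{equation}\label{identity}
\log\theta_r+u_r=\sigma(g_r-t_r)-\xi .
\end{equation}

\begin{lemma}\label{row}
For $z\ge0$, $\;\PP\big(|\xi|>\sigma(7+z)\big)\le2e^{-z^2/2}$.
\end{lemma}

\begin{proof}
Write $e^\xi=\sum_rY_r$ with $Y_r=e^{\sigma g_r-\Delta_r}$. Since $0\le t_r/\sigma\le1$,
\[
\EE\min(1,Y_r)\le\EE\,Y_r^{t_r/\sigma}=\bar\theta_r .
\]
Also $\PP(Y_r>e^{2\sigma})\le e^{-(\Delta_r/\sigma+2)^2/2}\le e^{-2}\bar\theta_r$. So with probability at least $1-\frac14-e^{-2}>\frac12$, we have both $\sum_r\min(1,Y_r)\le4$ and $\max_rY_r\le e^{2\sigma}$. On this event $\xi\le2\sigma+\log4\le4\sigma$.

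In the other direction, $e^\xi\ge e^{-\sigma}V$ with $V=\sum_re^{-u_r}\mathbf 1\{g_r\ge t_r-1\}$. The Gaussian density exceeds $e^{-c_r}/5$ on $[t_r-1,t_r]$, so $\EE V\ge1/5$. The terms of $V$ are independent and lie in $[0,1]$, so $\EE V^2\le(\EE V)^2+\EE V\le6(\EE V)^2$. The Paley--Zygmund inequality gives $V\ge1/10$, and hence $\xi\ge-4\sigma$, with probability at least $1/24$.

Finally, $\xi$ is a $\sigma$-Lipschitz function of $g$. By Gaussian concentration \cite{BLM13}, each tail of $\xi-\EE\xi$ beyond $\sigma z$ has probability at most $e^{-z^2/2}$. Since $e^{-9/2}<1/24$, the two events above force $|\EE\xi|\le7\sigma$, and the claim follows.
\end{proof}

Call a rule \emph{regular} if
\begin{equation}
|g_r-t_r|\le\kappa\qquad\text{and}\qquad\theta_r\le e^{-u_r+\sigma\kappa},
\end{equation}
and call a derivation regular if all its rules are.

\begin{lemma}\label{draw}
Draw $g$, and then draw a rule from a given row with probabilities $\theta$. This rule is regular with probability at least $1-4e^{-z^2/2}$.
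\end{lemma}

\begin{proof}
Condition on the drawn rule $r$ and on the Gaussians of the other rules. The density of $g_r$ is then proportional to $e^{-g_r^2/2}\theta_r$, with logarithmic derivative
\begin{equation}\label{score}
\sigma(1-\theta_r)-g_r .
\end{equation}
If a density $\varphi$ has logarithmic derivative at most $b-g$ for $g\ge b$, then $\varphi(g+z)\le e^{-z^2/2}\varphi(g)$ for $g\ge b$. Its mass above $b+z$ is therefore at most $e^{-z^2/2}$. We use this fact and its mirror image.

First, \eqref{score} is at most $\sigma-g_r$, so $\PP(g_r>\sigma+z)\le e^{-z^2/2}$. Second, let $b_0$ be the value of $g_r$ at which $\theta_r=e^{-\sigma}$, with $b_0=-\infty$ for a row with one rule. Put $b_1=\min(b_0,\sigma-1)$. For $g_r\le b_1$ we have $\sigma\theta_r\le1$, so \eqref{score} is at least $b_1-g_r$. Thus $\PP(g_r<b_1-z)\le e^{-z^2/2}$. Together with Lemma~\ref{row}, this shows that outside an event of probability $4e^{-z^2/2}$,
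\[
b_1-z\le g_r\le\sigma+z,\qquad|\xi|\le\sigma(7+z).
\]

These inequalities imply regularity. If $u_r>0$ then $t_r=\sigma$, so $g_r-t_r\le z$, and \eqref{identity} gives $\log\theta_r+u_r\le\sigma(7+2z)$. If $u_r=0$ the bound on $\theta_r$ is trivial, and \eqref{identity} gives $g_r-t_r\le\xi/\sigma\le7+z$.

For the lower bound on $g_r$, either $g_r\ge\sigma-1-z\ge t_r-\kappa$, or $g_r\ge b_0-z$. In the second case $\log\theta_r\ge-\sigma(1+z)$, because $0\le\partial\log\theta_r/\partial g_r\le\sigma$. Equation \eqref{identity} then gives $g_r-t_r\ge-8-2z$.
\end{proof}

\begin{lemma}\label{tree}
The derivation $D$ is regular with probability at least $1-\delta$, where $\delta=4n^2e^{-z^2/2}$.
\end{lemma}

\begin{proof}
For each row, draw its Gaussians and then a list of $n$ rules, independently with probabilities $\theta$. Different rows are independent. Generate $D$ from the root, taking at each node the next unused entry from the list of the required row. Whether a row is ever visited is determined by the other rows, and is thus independent of its own Gaussians and list. At most $n$ rows are visited. By Lemma~\ref{draw}, each list contains an irregular rule with probability at most $4ne^{-z^2/2}$.
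\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $M=e^{n\sigma_*\kappa}$, and call a rule \emph{active} if $g_r\ge t_r-\kappa$. Distinct rules are active independently, with probability at most $\EE e^{t_r(g_r-t_r+\kappa)}\le e^{-c_r+\sigma_*\kappa}$. We will use three facts:

(a) any set $R$ of at most $n$ rules is active with probability at most $Me^{-c(R)}$;

(b) if $D$ is regular, its rules are active and $P_g(D)\le M\nu(D)e^{c(D)}$;

(c) the total mass of $\nu$ is at most $n!$.

To see (c), visit the nodes in depth-first order. At the $k$th node, the rules not yet used contribute at most $\sum_r\bar\theta_r=1$. Each of the at most $k-1$ rules already used contributes $e^{-u_r}\le1$.

By (a) and (b), the probability that $D$ equals a given $D_0$ and is regular is at most $M^2\nu(D_0)$. With Lemma~\ref{tree} this proves \eqref{law}. Now put
\[
K=(n+1)^{2n}M^4e^{z^2/2},
\]
so that $\log K$ is the right side of \eqref{bound}.

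\emph{The sentence is not too unlikely.} Suppose that $D$ is regular and $P_g(W)<K^{-1}e^{-\Phi(D)}$. Then for some $S$ the rules $\omega=D_S$ are active and $P_g(W)<K^{-1}\nu(W,\omega)e^{c(\omega)}$. Given $g$, the probability of obtaining sentence $w$ together with $D_S=\omega$ is at most $P_g(w)$. The event therefore has probability at most
\[
\sum_S\sum_{w,\omega}\PP(\omega\text{ active})\,K^{-1}\nu(w,\omega)e^{c(\omega)}\le K^{-1}M\,2^n\,n!\le e^{-z^2/2}.
\]

\emph{The sentence is not too likely.} Let $P'_g(w)$ be the contribution of regular derivations to $P_g(w)$. Wherever $P'_g(w)<P_g(w)/2$, regular derivations of $w$ carry less probability than irregular ones. Summing over such $w$ and averaging over $g$ gives
\[
\PP\big(D\text{ regular},\;P'_g(W)<P_g(W)/2\big)\le\delta .
\]
It remains to bound $P'_g(W)$. Let $R$ be the set of rules that two derivations $D$ and $D'$ have in common, at any positions. By (a), all rules of both are active with probability at most $M^2e^{-c(D)-c(D')+c(R)}$. With (b),
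\begin{equation}\label{second}
\EE\big[\mathbf 1\{D\text{ regular}\}\,P'_g(W)\,e^{\Phi(D)}\big]\le M^4\sum_{D'}\nu(D')\sum_{D}\nu(D)\,e^{\Phi(D)+c(R)},
\end{equation}
where the inner sum runs over derivations with the same sentence $w$ as $D'$.

Fix $D'$, and group the derivations $D$ by the set $R$ and by the node at which each rule of $R$ first occurs in $D$. Since $R$ is a subset of the rules of $D'$, there are at most $\sum_Rn^{|R|}\le(n+1)^n$ groups. Within a group, $D_S$ equals a fixed $\omega$ on a fixed set $S$, and $c(\omega)=c(R)$. Definition \eqref{Phi} gives $e^{\Phi(D)+c(R)}\le1/\nu(w,\omega)$, while the weights $\nu(D)$ in the group sum to at most $\nu(w,\omega)$. Each group thus contributes at most 1, and \eqref{second} is at most $M^4(n+1)^nn!$. By Markov's inequality,
\[
\PP\big(D\text{ regular},\;P'_g(W)>\tfrac12Ke^{-\Phi(D)}\big)\le2e^{-z^2/2}.
\]

Including the event that $D$ is irregular, the exceptional events have total probability at most $2\delta+3e^{-z^2/2}\le11n^2e^{-z^2/2}$. This proves \eqref{bound}. The smallest $z$ for which \eqref{bound} holds has second moment at most $2\log(11n^2)+2$, which gives \eqref{mean}.

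For the version with $\bar P$, require in addition that a regular derivation repeat no rule. This increases $\delta$ by the probability of a repetition. Facts (a)--(c) then hold for $\bar P$, and the argument is unchanged. \qed

\subsection{Two consequences hold in the scaling limit}

Take $z=L^{1/4}$, so that the right side of \eqref{bound} is $O(L^{3/4})$. Each of $-\log P_g(W)$ and $-\log Q(W)$ exceeds $\ell\log T+k$ with probability at most $e^{-k}$. After division by $L$ they are therefore uniformly integrable, and estimates in probability pass to expectations.

\begin{corollary}\label{info}
If the probability that $D$ repeats a rule tends to zero, then
\begin{equation}\label{I}
I(W;g)=\EE\max_S\big[c(D_S)+\log\bar P(D_S|W)\big]+o(L).
\end{equation}
\end{corollary}

\begin{proof}
The maximum lies in $[0,n\sigma_*^2/2]$. By Theorem~\ref{main} it equals $\log P_g(W)-\log\bar P(W)+o(L)$ in probability, so it suffices to show that $\log Q(W)=\log\bar P(W)+o(L)$ in probability. Let $k=L^{0.9}$. The sentences with $\bar P\ge e^kQ$ have $Q$-probability at most $e^{-k}$. Those with $Q\ge e^k\bar P$ have $\bar P$-probability at most $e^{-k}$, and hence vanishing probability by \eqref{law}.
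\end{proof}

Equation \eqref{I} describes a competition. Each rule in $S$ supplies information $c_r$ about the grammar, and against this is charged the cost of guessing those rules from the sentence.

\begin{corollary}\label{frozen}
For every bias, $H(W|g)=o(L)$ when $x<1/8$ and $y<1/4$.
\end{corollary}

\begin{proof}
An active rule with $u_r>0$ has $g_r\ge\sigma-\kappa$. A row of size $m$ contains such a rule with probability at most $me^{-\sigma^2/2+\sigma\kappa}$, which tends to zero in the stated region. As in Lemma~\ref{tree}, with high probability no visited row contains one, so $u_r=0$ throughout $D$. Taking $S$ to be all nodes gives $\Phi(D)\le0$, and \eqref{bound} applies.
\end{proof}

Thus, whatever the bias, the limiting entropy cannot be analytic in $(x,y)$ unless it vanishes identically. In this weak sense a transition is unavoidable. We now locate it.

\section{Bias on words}

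As in Ref.~\cite{Lalegani24}, let the deep rules be unbiased and let $h_{aB}=h_B$ depend only on the word. Order the words and shift the bias so that $0=h_1\ge h_2\ge\dots\ge h_T$. The dependence on $N$ is arbitrary. Write
\begin{equation}
\sigma_s=\beta\sqrt L,\qquad d=\min\Big(2,\lim\frac{\sigma_d^2}{2L}\Big)=\min\Big(2,\frac1{4x}\Big),
\end{equation}
so that $\beta^2=\tau/(2y)$. Holding $\ed$ fixed corresponds to $d=0$. Define
\begin{equation}\label{f}
f(\beta)=\lim_{N\to\infty}\max_B\Big[\frac{h_B}{L}+\psi_\beta\Big(\frac{\log B}{L}\Big)\Big],\qquad
\psi_\beta(\lambda)=\begin{cases}\beta\sqrt{2\lambda},&\lambda\le\beta^2/2,\\ \lambda+\beta^2/2,&\lambda\ge\beta^2/2.\end{cases}
\end{equation}
Here $\psi_\beta(\lambda)$ is the free energy of a REM with $N^\lambda$ levels. The functions under the limit are convex in $\beta$ and locally uniformly bounded. The limit therefore exists along a subsequence, and we assume that it exists.

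\begin{theorem}\label{words}
At every $\beta>0$ where $f$ is differentiable,
\begin{equation}\label{curve}
\II=\max(0,\;s-1,\;s+d-2),\qquad s=\tfrac12f'(\beta)^2 .
\end{equation}
Also $\HH=\lim H(p^*)/L-\II$ whenever this limit exists, where $p^*_B=\EE\theta_{aB}$ is the mean word distribution.

The function $s(\beta)$ is nondecreasing and obeys $0\le s\le\min(\beta^2/2,\tau)$. Conversely, every function with these properties on a bounded interval $(0,\beta_1)$ is produced, at its points of continuity, by some bias on words.
\end{theorem}

\begin{proof}
\emph{One surface row.} Let $F_0=\max_B[h_B+J^{-1}(\log B)]$, which is $Lf(\beta)+o(L)$. If the maximum is at $B_0$, the first $B_0$ terms of \eqref{norm} are each at least $1/B_0$ at $F_0$. Hence $F\ge F_0$. Since $J$ is convex and $J(0)=0$, we have $J(F_0+\Delta-h_B)\ge\log B+J(\Delta)$. At $F_0+\Delta$ the sum in \eqref{norm} is thus at most $e^{-J(\Delta)}(1+\log T)$. It follows that $F=F_0+o(L)$, and by Lemma~\ref{row}, $\log Z(\beta)/L\to f(\beta)$ in probability.

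For a rule $r$ drawn from the row, the average of $e^{\pm\eta\sqrt Lg_r}$ at fixed $g$ is $Z(\beta\pm\eta)/Z(\beta)$. Markov's inequality, followed by $\eta\to0$, gives $g_r/\sqrt L\to f'(\beta)$ in probability. By Lemma~\ref{draw} the same holds for $t_r$, so $c_r/L\to s$.

\emph{The tree.} Generate $D$ from the root. Until a hidden symbol repeats, each deep row visited is new, and by symmetry it produces a uniform pair. The hidden symbols are therefore distinct with probability at least $1-n^2/N$, and Corollary~\ref{info} applies. On this event the words come from independent rows, so $H(W)=\ell H(p^*)+o(L)$.

Under $\bar P$ the hidden symbols below the root are uniform, independent, and independent of the words. Hence $\bar P(D_S|W)=N^{-k(S)}$, where $k(S)$ counts the non-root nodes whose symbols appear in $D_S$. A deep rule has $c_r/L\to d$. By \eqref{I},
\[
\frac{I(W;g)}{L}\to\max_S\big[d\,\#\{\text{internal nodes in }S\}+s\,\#\{\text{leaves in }S\}-k(S)\big].
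\]
Let $m$ be the maximum in \eqref{curve}. Taking $S$ to be empty, all leaves, or all nodes shows that the limit is at least $\ell m$.

For an upper bound, join each internal node of $S$ to its children. A resulting component with $i$ deep rules has $2i+1$ nodes and $j\le i+1$ surface rules. It contributes $i(d-2)+js-1$, plus 1 if it contains the root. Apart from this extra 1, the contribution is negative if $j=0$, since $d\le2$. If $j\ge1$ it is at most
\[
(j-1)(s+d-2)+(s-1)\le jm .
\]
The limit thus lies between $\ell m$ and $\ell m+1$. Averaging over trees and letting $\EE\ell\to\infty$ gives \eqref{curve}.

\emph{Classification.} We have $\partial_\beta\psi_\beta(\lambda)=\min(\beta,\sqrt{2\lambda})$. So $f$ is convex with $0\le f'\le\min(\beta,\sqrt{2\tau})$, which gives the properties of $s$. Conversely, given $s$, set
\[
\hat f(\beta)=\int_0^\beta\sqrt{2s(b)}\,db,\qquad\chi(\lambda)=\min_{0\le b\le\beta_1}\big[\hat f(b)-\psi_b(\lambda)\big],\qquad h_B=L\chi\Big(\frac{\log B}{L}\Big).
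\]
The function $\chi$ is continuous and nonincreasing, with $\chi(0)=0$. This bias therefore has $f(\beta)=\max_{0\le\lambda\le\tau}[\chi(\lambda)+\psi_\beta(\lambda)]$, which is at most $\hat f(\beta)$ on $(0,\beta_1)$. For $\lambda=s(\beta)$, the derivative of $\hat f(b)-\psi_b(\lambda)$ is $\sqrt{2s(b)}-\min(b,\sqrt{2s(\beta)})$. It is nonpositive for $b<\beta$ and nonnegative for $b>\beta$. The minimum defining $\chi$ is thus attained at $b=\beta$, and $f(\beta)=\hat f(\beta)$.
\end{proof}

Structure is present precisely when
\begin{equation}\label{onset}
s>\min(1,2-d).
\end{equation}
Since $s$ is monotone, a fixed bias allows at most one onset. The unbiased model has $s=\min(\beta^2/2,\tau)$, the largest possible value, so no bias on words can advance the onset. For $d=0$ and $\tau>1$, the unbiased onset is at $\es\log N=1/4$. This establishes the transition by surface heterogeneity alone that was seen in Ref.~\cite{Lalegani24}, and shows that its position is set by $\log N$ rather than $\log T$.

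Beyond the onset there is no further universality. Choosing $s$ to be a step function in Theorem~\ref{words} gives $\II$ any prescribed finite number of jumps.

\subsection{Zipf's law leaves the onset in place}

Let the bare word frequencies follow a power law, $h_B=-\alpha\log B$ with $\alpha\ge0$. Then $f(\beta)=\max_{0\le\lambda\le\tau}[\psi_\beta(\lambda)-\alpha\lambda]$. Since $\partial_\lambda\psi_\beta\ge1$, the maximum is attained at $\lambda=\tau$ when $\alpha\le1$. For $\alpha>1$ it is attained at $\lambda=\min(\tau,\beta^2/2\alpha^2)$. Hence
\begin{equation}
s=\min\Big(\tau,\;\frac{\beta^2}{2\max(1,\alpha)^2}\Big).
\end{equation}
For all $\alpha\le1$, including Zipf's value $\alpha=1$, the entire curve $\II$ coincides with the unbiased one. For $\alpha>1$ the onset temperature is divided by $\alpha^2$.

\subsection{The previously simulated bias causes a first-order collapse}

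Ref.~\cite{Lalegani24} placed the inverse rank in the logarithm of the weight, taking $h_B=h/(\es B)$ with $h>0$. At a working point $\beta_0$ this is the field $h_B=2h\beta_0^2L/B$, which we hold fixed when differentiating. Words with $B\le L$ have $\log B/L\to0$, and the others have $h_B=O(1)$. Up to an additive constant, therefore,
\[
f(\beta)=\max\big(2h\beta_0^2,\;\psi_\beta(\tau)\big).
\]
At $\beta=\beta_0$ the first entry is $\tau h/y$. The second is $\tau(1+1/4y)$ for $y\ge1/4$, and $\tau/\sqrt y$ for $y\le1/4$. They cross at
\begin{equation}\label{collapse}
y_*(h)=\begin{cases}h^2,&h\le1/2,\\ h-1/4,&h\ge1/2 .\end{cases}
\end{equation}

For $y>y_*$, $s$ has its unbiased value. The words $B\le L$ have total effective probability exponentially small in $L$, and the others have $\bar\theta_B=T^{-1+o(1)}$. Equation \eqref{law} and the proof of Corollary~\ref{info}, applied to a one-node tree, then give $H(p^*)=\log T+o(L)$. For $y<y_*$, it is the words $B\ge2$ whose total effective probability is exponentially small. By \eqref{law}, the first word is then emitted with probability tending to one. Thus
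\begin{equation}
\HH=\begin{cases}\min(\tau,\;1+\tau-s_0,\;2-d+\tau-s_0),&y>y_*(h),\\ 0,&y<y_*(h),\end{cases}
\qquad s_0=\tau\min\Big(1,\frac1{4y}\Big).
\end{equation}
For $d<2$ the entropy jumps at $y_*$.

The threshold $y_*$ increases with $h$, as did the position of the entropy drop in the simulations. In the scaling limit, however, this drop is a collapse onto a single word, with $\II=0$ below it. The effective temperature of Ref.~\cite{Lalegani24} does not capture it, since the correction to $1/(2\es)$ proposed there is $T^{-1}\sum_Bh_B^2=O(L^2/T)$, which vanishes.

The same work found no effect from a staggered field that is constant on thirds of the vocabulary. This agrees with \eqref{f}: $T/3$ words share the largest field, so $f=\psi_\beta(\tau)$ as without bias. Steps require word classes whose sizes are different powers of $N$.

\section{Bias on categories}

Now let both kinds of rule be biased. Write $\mu_r=e^{h_r}/\sum_{r'\in\text{row}}e^{h_{r'}}$ for the grammar encoded by the bias, and $P_\mu$, $\EE_\mu$, $H_\mu$ for its law, expectation and entropy. Let $\sigma_v$ be $\sigma_s$ at a leaf and $\sigma_d$ at an internal node.

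\begin{theorem}\label{diffuse}
Suppose that $\max_r\mu_r\to0$ in the scaling limit, and that for a fixed $\gamma\in(0,1]$ every rule has $\mu_r\le e^{-(1+2\gamma)\sigma^2/2}$. Then $H(W)=H_\mu(W)+o(L)$, and
\begin{equation}\label{weak}
I(W;g)=\EE_\mu\max_S\Big[\sum_{v\in S}\frac{\sigma_v^2}{2}+\log P_\mu(D_S|W)\Big]+o(L).
\end{equation}
\end{theorem}

\begin{proof}
Take $h_r=\log\mu_r$. Then $F=\sigma^2/2$ solves \eqref{norm}, with $\bar\theta_r=\mu_r$ and $c_r=\sigma^2/2$. Under $P_\mu$ a rule repeats with probability at most $n^2\max_r\mu_r\to0$. By Corollary~\ref{info}, it suffices to show that the laws $Q$ and $P_\mu$ of $D$ have vanishing total variation distance. We use a standard tilting and fractional-moment argument \cite{Kahane76}.

Put $X_r=\mu_re^{\sigma g_r-\sigma^2/2}$ and $\zeta=\max_r\big(\mu_re^{(1+\gamma)\sigma^2/2}\big)^\gamma$. The hypotheses give $\zeta\to0$, and in each row $\sum_r\EE X_r^{1+\gamma}\le\zeta$. So with probability at least $1-\zeta$, no $X_r$ in the row exceeds 1. Moreover $\sum_r\min(1,X_r)$ has mean at most 1 and variance at most $\zeta$. Hence $\sum_rX_r\le1+o(1)$ with high probability.

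If $D$ repeats no rule, a Gaussian shift gives
\[
Q(D)=P_\mu(D)\;\EE'\prod_v\Big(\sum_{r\in\text{row of }r_v}X_r\Big)^{-1},
\]
where under $\EE'$ each $g_{r_v}$ is increased by $\sigma_v$. The shift affects at most $n$ terms, and each shifted term has $\gamma$th moment at most $\zeta$. The row sums thus remain at most $1+o(1)$ with high probability. It follows that $Q(D)\ge(1-o(1))P_\mu(D)$ uniformly over such $D$, which proves the claim.
\end{proof}

Within the range of this theorem, structure is absent exactly when, for every $S$ and with high probability,
\[
-\log P_\mu(D_S|W)\ge\tfrac12\sum_{v\in S}\sigma_v^2-o(L).
\]
This locates the onset for a general deep and surface bias.

As an application, give the hidden categories unequal frequencies: $\mu_{a\to bc}=\pi_b\pi_c$, with $\max_a\pi_a\to0$. Keep $\ed$ fixed, leave the surface unbiased, and let $s=\beta^2/2<\tau$. The hypotheses of Theorem~\ref{diffuse} hold. Internal nodes add only $O(1)$ to the first term in \eqref{weak} and cannot increase the second. For $\ell\ge2$ the maximum is therefore $\sum(sL+\log\pi_a)_++O(1)$, summed over the symbols $a$ at the leaves, which are independent with law $\pi$. If $-\log\pi_a/L$ converges in law to $\Lambda$, then
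\begin{equation}\label{cat}
\II=\EE\,(s-\Lambda)_+,\qquad\HH=\tau-\II .
\end{equation}
A high-temperature phase with $\II=0$ survives if and only if $\Lambda$ is bounded away from zero. Three cases illustrate this.

If $\pi_a\propto a^{-\alpha}$ with $\alpha<1$, then $\Lambda=1$ and the bias has no effect.

If the categories form $k$ equally frequent families, uniform within each family and of sizes $N^{\lambda_1},\dots,N^{\lambda_k}$ with $\lambda_j>0$, then $\II=k^{-1}\sum_j(s-\lambda_j)_+$. The entropy has a kink at each $\lambda_j<\tau$, and smaller families become informative first.

If $\pi_a\propto1/a$, then $\Lambda$ is uniform on $[0,1]$, and
\begin{equation}
\II=\begin{cases}s^2/2,&s\le1,\\ s-1/2,&s\ge1 .\end{cases}
\end{equation}
Structure is now present at every finite rescaled temperature. The onset has disappeared, and only a jump in the second derivative remains at $s=1$, if $\tau>1$. Zipf's law, which has no effect on $\II$ when applied to words, thus removes the high-temperature phase when applied to categories.

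\section{Finite-size scaling}

Equation \eqref{mean} holds at finite $N$. With $\sigma_*^2=O(L)$, it bounds the error in the rescaled entropy per word by a constant times
\[
\sqrt{\frac{\log(2\ell)}{\log N}}+\frac{\log(2\ell)}{\log N},
\]
uniformly over biases. Theorem~\ref{main} therefore remains asymptotically exact for sentences that grow with $N$, as long as $\log\ell=o(\log N)$.

The order $\sigma_*$ of the error cannot be improved. Take one unbiased surface row with $\sigma^2=2\log T$, for which $\Phi=0$, and put $Y_r=e^{\sigma g_r-\sigma^2}$. The full sum $\sum_rY_r$ has mean 1. The partial sum over $g_r\le\sigma-1$ has mean $0.158\ldots$ and variance at most $e^{-\sigma}$. With probability at least $1/2-o(1)$, the full sum is at most 2 and the partial sum is at least $0.15$. Rules with $\theta_r\le e^{-\sigma}/0.15$ then carry probability at least $0.075$, so the entropy is at least a constant times $\sigma$.

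Corrections of relative order $(\log N)^{-1/2}$ are large at the sizes $N\le80$ simulated in Ref.~\cite{Lalegani24}. We therefore claim only qualitative agreement with those data.

\section{Discussion}

Whether syntax is acquired continuously, or by setting discrete parameters \cite{Chomsky81}, is a long-standing question. The single transition seen in Ref.~\cite{Lalegani24} was taken to favor the first view. If learning is modeled as a decrease of temperature, our results support this for a definite class of environments: under any fixed bias on words there is at most one onset, and a Zipfian vocabulary does not move it.

The single transition is not a general property of the RLM, however. Word classes of widely different sizes can give jumps, and families of categories give successive kinks. In both cases all weights vary continuously. Steps in a learning curve would thus not by themselves demonstrate discrete parameters. Conversely, Zipfian categories give learning with no onset at all.

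These results have limits. They concern the normalized model and the part of the entropy that is of order $\log N$. They do not describe the $O(1)$ entropy of the frozen phase, or the thresholds $x=1$ and $x=1/2$ associated with the breakdown of Gaussian fluctuations \cite{Giorlandino26,DeGiuli26}. Equation \eqref{law} controls derivations only on an exponential scale, so it does not fix the weights of coexisting phases at a first-order point. For a complicated deep bias, evaluating \eqref{Phi} may itself be difficult.

\section{Conclusion}

We have reduced the sentence entropy of the RLM with any bias to a minimization in an explicit effective grammar, with an error bound independent of the bias and of the alphabet sizes. In the scaling limit: (i) the onset under every bias on words is given by \eqref{onset}, and the possible learning curves are classified; (ii) the bias simulated previously produces a first-order collapse at \eqref{collapse}; and (iii) biases on categories can split the onset or remove it.

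Two extensions seem natural. The first is to apply \eqref{Phi} to a bias taken from a grammar of a natural language. The second is to treat texts whose length is a power of $N$ as a single observation, which would determine how much text is needed to learn a biased grammar.

\begin{thebibliography}{99}
\bibitem{DeGiuli19} E. DeGiuli, Random language model, Phys. Rev. Lett. \textbf{122}, 128301 (2019).
\bibitem{Chomsky57} N. Chomsky, \emph{Syntactic Structures} (Mouton, 1957).
\bibitem{DeGiuli19a} E. De Giuli, Emergence of order in random languages, J. Phys. A \textbf{52}, 504001 (2019); \textbf{55}, 489501 (2022).
\bibitem{Nakaishi22} K. Nakaishi and K. Hukushima, Absence of phase transition in random language model, Phys. Rev. Research \textbf{4}, 023156 (2022).
\bibitem{Giorlandino26} A. Giorlandino, E. De Giuli, and S. Goldt, Phase structure of the Random Language Model, arXiv:2606.28103 (2026).
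\bibitem{DeGiuli26} E. De Giuli, Scaling limit of the Random Language Model, arXiv:2606.28105 (2026).
\bibitem{Derrida81} B. Derrida, Random-energy model: An exactly solvable model of disordered systems, Phys. Rev. B \textbf{24}, 2613 (1981).
\bibitem{Lalegani24} F. Lalegani and E. De Giuli, Robustness of the Random Language Model, Phys. Rev. E \textbf{109}, 054313 (2024); arXiv:2309.14913.
\bibitem{Oliveira06} L. O. de Oliveira Filho, F. A. da Costa, and C. S. O. Yokoi, Random-energy model in random fields, arXiv:cond-mat/0601640 (2006).
\bibitem{Arguin14} L.-P. Arguin and N. Kistler, Microcanonical analysis of the Random Energy Model in a random magnetic field, arXiv:1402.2223 (2014).
\bibitem{Bolthausen06} E. Bolthausen and N. Kistler, On a nonhierarchical version of the generalized random energy model, arXiv:math/0603212 (2006).
\bibitem{Mossel23} E. Mossel, J. Niles-Weed, Y. Sohn, N. Sun, and I. Zadik, Sharp thresholds in inference of planted subgraphs, arXiv:2302.14830 (2023).
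\bibitem{Lee25} D. Lee, F. Pernice, A. Rajaraman, and I. Zadik, The fundamental limits of recovering planted subgraphs, arXiv:2503.15723 (2025).
\bibitem{BLM13} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities} (Oxford University Press, 2013), Theorem 5.6.
\bibitem{Kahane76} J.-P. Kahane and J. Peyri\`ere, Sur certaines martingales de Benoit Mandelbrot, Adv. Math. \textbf{22}, 131 (1976).
\bibitem{Chomsky81} N. Chomsky, \emph{Lectures on Government and Binding} (Foris, 1981).
\end{thebibliography}

\end{document}
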